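\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Uniqueness of the Kontsevich integral for graphs]
{On the Uniqueness of the Kontsevich Integral for Knotted Trivalent Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\St}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\ZM}{Z^{\mathrm{MO}}}
\newcommand{\m}{\mathfrak m}

\begin{document}

\begin{abstract}
We find all universal finite type invariants of knotted trivalent graphs that
commute with orientation switches, edge deletions and connected sums, and with
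edge unzips up to a fixed correction. Each is obtained from the
Murakami--Ohtsuki invariant by substituting a two-legged diagram for every chord
and placing a cyclically symmetric factor at every vertex. These data are unique
up to an explicit central subgroup. We also determine which sets of the four
operations can be respected with no correction at all: exactly those that do not
contain both the orientation switch and the unzip.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers two questions about universal finite type invariants, or
\emph{expansions}, of knotted trivalent graphs (KTGs). What are all the
expansions that respect the standard graph operations? And which of these
operations can be respected exactly? The operations are orientation switch $S$,
edge delete $d$, edge unzip $u$ and connected sum $\#$.

The questions come from Bar-Natan's algebraic knot theory \cite{BN2}. KTGs are
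finitely generated under the four operations \cite{Th}, and an expansion that
respects them turns topological properties into equations on chord diagrams.
These equations depend on the expansion, and on any correction that has to be
built into the operations.

Murakami and Ohtsuki \cite{MO} constructed the first expansion of KTGs. Cheptea
and Le \cite{CL} gave a second construction, which is unique among extensions
with prescribed local properties. Dancso \cite{Da} derived from the integral
formula a one-parameter family of expansions. They commute with $S$, $d$ and
$\#$, and they commute with $u$ once a fixed element is placed on the two new
edges. She also showed that her corrections cannot make $S$, $d$ and $u$ exact
together. Bar-Natan and Dancso \cite[Theorem 3.1]{BD1} then proved that no
expansion commutes with all four operations, and obtained exact expansions for
modified versions of KTGs \cite{BD1,BD2}.

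Our first result, Theorem \ref{main}, replaces the one-parameter family by the
complete, infinite-dimensional list of expansions with these properties. We
assume nothing about how an expansion is built. It need not come from an
integral, an associator or a functor on tangles, and it need not be group-like.
The closest earlier theorems concern tangles. Following Drinfeld \cite{Dr}, Le
and Murakami \cite[Theorem 8]{LM} showed that associators are related by
symmetric twists. Lescop \cite{Les} showed that, on links, a monoidal functor
with suitable symmetries differs from the Kontsevich integral by a two-leg
substitution. Twists, substitutions and the cohomology lemma behind them are
taken from these papers, and we also use the tree connected sums of \cite{BD1}.
The additional work for closed graphs is to derive locality from the operations,
to obtain cyclic symmetry at the vertices, and to find the kernel of the action.

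Our second result, Theorem \ref{sets}, strengthens the non-existence theorem of
\cite{BD1} from four operations to two: $S$ and $u$ are already incompatible.
This is the only obstruction. The existence part is an easy adaptation of the
idea of breaking the symmetry of the vertices, used in \cite{BD2}. One step of
the non-existence proof averages over the cycles of a complete graph, and is
related to the integral Conway--Gordon formulas \cite{Ni,MN}.

Section 2 states the results and outlines the proofs. Section 3 collects the
background. In Section 4 we describe two ways to correct an expansion, and in
Section 5 we prove that there are no others. Section 6 deals with exactness. All
coefficients are complex.

\section{Executive summary}

An expansion sends a KTG with skeleton $\Gamma$ to the completed space
$\A(\Gamma)$ of chord diagrams on $\Gamma$. For $c\in\A(\uparrow_2)$, let $u_e^c$
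be the operation that unzips $e$ and places $c$ on the two new strands. We call
an expansion $Z$ \emph{well behaved} if it commutes with $S$, $d$ and $\#$, and
there is some $c$ such that
\[ Z(u_e\gamma)=u_e^c\,Z(\gamma) \]
for every unzip. The Murakami--Ohtsuki invariant $\ZM$ is well behaved, and so is
every member of Dancso's family.

There are two ways to alter such an invariant. Let $\V$ be the group of series
$F=1+\cdots$ of diagrams around a trivalent vertex that are invariant under
rotation and become $1$ when one of the three edges is deleted. The
\emph{twist} $T_F$ places $F$ at every vertex.

Next, let $t\in\A(\uparrow_2)$ be the chord joining the two strands. Let $\B$ be
the set of series $\beta=t+(\text{higher degree})$ that are symmetric in the two
strands and consist of Jacobi diagrams with exactly one leg on each. The
\emph{substitution} $\Psi_\beta$ replaces every chord by $\beta$.

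Finally, $\V$ has the central subgroup
\[ \N=\{k\otimes k\otimes k:\ k=1+\cdots\in\A(\uparrow),\ k\,S(k)=1\}, \]
where one copy of $k$ sits on each edge, directed away from the vertex.

\begin{theorem}\label{main}
The map $(F,\beta)\mapsto T_F\Psi_\beta\ZM$ is a bijection from
$(\V/\N)\times\B$ onto the set of all well behaved expansions of knotted
trivalent graphs.
\end{theorem}

\begin{theorem}\label{sets}
Let $P\subseteq\{S,d,u,\#\}$. An expansion commuting with every operation in $P$
exists if and only if $P$ does not contain both $S$ and $u$.
\end{theorem}

For Theorem \ref{main}, we study the lowest degree difference between two well
behaved expansions. It is a derivation of the graph operations. When a subtree of
the skeleton is changed, its value on the empty diagram changes by a local term.
These terms satisfy linearized pentagon and hexagon equations, and so can be
removed by a twist. What remains is determined by its value on one chord, and is
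a substitution.

For Theorem \ref{sets}, we first convert an expansion that commutes with $S$ and
$u$ into one that also commutes with $d$. Unzips can only detach edges in pairs,
and we get around this by polynomial extrapolation. We then show that $S$ and $d$
force a non-zero error, in degree two, when the bridge of a dumbbell is unzipped.

\section{A quick overview of graphs, diagrams and expansions}

\subsection{Knotted trivalent graphs}
Our conventions are those of \cite{BD1}. A \emph{skeleton} is a finite trivalent
graph with oriented edges and a cyclic order at each vertex. Loops, multiple
edges and circles are allowed. A skeleton thickens to an oriented surface, and a
KTG is an isotopy class of embeddings of this surface in $\mathbb R^3$.

The switch $S_e$ reverses the edge $e$. The operations $d_e$ and $u_e$ apply to
an edge with two distinct end vertices, and both vertices disappear. The deletion
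$d_e$ removes $e$. It is allowed if at each end the two other half-edges are
coherently oriented. The unzip $u_e$ cuts the band of $e$ lengthwise, so the
half-edge following $e$ at one end is joined to the half-edge preceding $e$ at
the other. It is allowed if the two other half-edges are incoming at the start of
$e$ and outgoing at its end. The connected sum joins the right sides of two
edges, one in each of two separated KTGs, by a new untwisted edge.

We write $O$ for the circle or the trivial knot, and call $O\#O$ the
\emph{dumbbell}. The theta graph is written $\theta$ with its planar cyclic
orders and $\theta'$ with the non-planar ones. The \emph{necklace} is the planar
graph made of two bigons joined in a ring by two edges. Unzipping one of these
two edges gives $\theta$, with the two new strands on different edges.

\subsection{The spaces $\A(\Gamma)$}
For a graph $\Gamma$ of any valence, $\A(\Gamma)$ is the graded completion of the
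span of chord diagrams on $\Gamma$, modulo the $4T$ and vertex invariance (VI)
relations. Its degree $m$ part is $\A_m(\Gamma)$, and $1_\Gamma$ is the empty
diagram. Chord endings are called \emph{legs}. On $n$ open strands we get the
algebra $\A(\uparrow_n)$. We use the following standard facts
\cite{BN1,CL,BD1,HM}.

\smallskip\noindent
{\bf Jacobi diagrams.} One may use uni-trivalent diagrams modulo STU in place of
chord diagrams. Symmetrizing the legs (the PBW map) identifies $\A(\uparrow_n)$
with the space of uni-trivalent graphs whose legs have colours $1,\dots,n$,
modulo AS and IHX. This commutes with permuting, doubling and deleting strands. A
diagram with only one leg is zero.

\smallskip\noindent
{\bf Locality.} An element of $\A(\uparrow_n)$ commutes with a leg that is summed
over its $n$ strands. In particular, elements of $\A(\uparrow)\cong\A(O)$ slide
freely along an edge, and $u_e^c$ is well defined.

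\smallskip\noindent
{\bf Pullbacks.} A map of graphs $f:\Gamma'\to\Gamma$ induces
$f^*:\A(\Gamma)\to\A(\Gamma')$. One sums over all lifts of the legs, with a sign
for each leg at which $f$ reverses the orientation. The map $f^*$ depends only on
the homotopy class of $f$: lifts to a backtrack cancel, and moving a vertex is
accounted for by VI. The operations $S_e$, $d_e$ and $u_e$ on diagrams are the
pullbacks along the identity, the inclusion, and the map that zips the new
strands together. We write $x|_{\Gamma'}$ for the pullback to a subgraph.

\smallskip\noindent
{\bf Sweeping.} Legs can be swept off a subtree using VI. If $\Gamma$ is connected
and has $g$ edges outside a spanning tree, then placing diagrams on these edges is
an isomorphism $\A(\uparrow_g)\to\A(\Gamma)$.

\smallskip\noindent
{\bf Bridges.} Suppose that a point of an edge $e$ separates $\Gamma$ into two
parts. A diagram that has a leg on $e$, and no chord joining the two parts, is
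zero. This is the ``hooks'' argument of \cite[Lemma 3.1]{BN1}.

\subsection{Expansions}
The span $\mathcal K(\Gamma)$ of KTGs with skeleton $\Gamma$ carries the finite
type filtration $(\mathcal F^n)$, defined by double points and framing changes.
Its associated graded space is $\bigoplus_m\A_m(\Gamma)$ \cite{BD1}. An
\emph{expansion} is a family of filtered linear maps
$Z:\mathcal K(\Gamma)\to\A(\Gamma)$, natural under isomorphisms of skeletons,
whose associated graded maps are the identity.

Let $\nu\in\A(\uparrow)$ be the Kontsevich integral of the unknot. (This is
$\nu^{-1}$ in \cite{Da}.) We have $S(\nu)=\nu$ and $\nu=1+\nu_2+\cdots$, where the
diagram with two crossing chords has coefficient $-1/24$ in $\nu_2$. Let $\Delta$
denote the doubling of a strand.

\begin{theorem}[\cite{MO,Da}; see {\cite[Section 2]{BD1}}]\label{known}
There is an expansion $\ZM$ which agrees with the Kontsevich integral on framed
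links and is well behaved, with unzip correction
$c_0=\Delta(\nu^{1/2})\,(\nu^{-1/2}\otimes\nu^{-1/2})$.
\end{theorem}

An expansion induces isomorphisms
$\mathcal K(\Gamma)/\mathcal F^{n+1}\to\A(\Gamma)/\A_{>n}(\Gamma)$. Hence any two
expansions are related by
\begin{equation}\label{theta}
Z'=\Theta Z,\qquad \Theta=\mathrm{id}+(\text{terms that raise the degree}),
\end{equation}
for a unique natural family of continuous linear maps
$\Theta:\A(\Gamma)\to\A(\Gamma)$. The image of $Z$ is dense, so if $Z$ and $Z'$
both commute with an operation, then so does $\Theta$.

When an expansion commutes with $S$, we forget the orientations of the edges. Then
any edge with two distinct ends can be deleted, and a connected sum can be attached
on either side of an edge. An edge with two distinct ends can also be unzipped,
unless it is a \emph{stem}, that is, unless one of its ends carries a loop. The
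next lemma removes this exception.

\begin{lemma}\label{stems}
Suppose that $Z$ commutes with $S$ and that $Z(u_e\gamma)=u_e^cZ(\gamma)$ for all
allowed unzips. Suppose also that $Z(\gamma^+)|_\Gamma=Z(\gamma)$ whenever
$\gamma^+$ is obtained from $\gamma$ by inserting a small planar bigon in an edge.
Then the unzip formula holds for stems too.
\end{lemma}

\begin{proof}
Insert a bigon in each loop at an end of $e$. Now $e$ can be unzipped. Apply the
formula and remove the bigons by restriction, which commutes with $u_e^c$.
\end{proof}

In particular, the lemma applies to every well behaved expansion.

\subsection{Diagrams around a vertex}
For a non-empty finite set $I$, let $\theta_I$ be the graph with an initial vertex,
a terminal vertex, and edges from the first to the second indexed by $I$. Put
$\St(I)=\A(\theta_I)$ and $C^n=\St(\{0,\dots,n\})$. Sweeping the edge $0$
identifies $C^n$ with the algebra $\A(\uparrow_n)$, the product being stacking
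along the edges.

Let $x\in C^n$, and let $I$ be partitioned into possibly empty blocks
$B_0,\dots,B_n$. We write $x(B_0,\dots,B_n)\in\St(I)$ for the pullback along the
map that sends the edges in $B_k$ to the edge $k$. Thus $x(01,2,3)$ doubles an edge
and $x(0,\emptyset,1)$ deletes one. Define
\begin{align*}
(\delta'x)(0,\dots,n+1)&=\sum_{i=0}^n(-1)^i\,x(0,\dots,\{i,i+1\},\dots,n+1),\\
(\delta x)(0,\dots,n+1)&=(\delta'x)(0,\dots,n+1)+(-1)^{n+1}x(\{n+1,0\},1,\dots,n),\\
(\tau x)(0,\dots,n)&=(-1)^nx(n,0,\dots,n-1),
\end{align*}
and $N=1+\tau+\dots+\tau^n$. These are the operators of cyclic cohomology
\cite[Chapter 2]{Lo}. They satisfy
\[ \delta^2=0,\qquad (1-\tau)\delta=\delta'(1-\tau),\qquad N\delta'=\delta N. \]
Also, if $\delta'y=0$, then $y=\delta'h$ with
$h(0,\dots,n-1)=y(\emptyset,0,\dots,n-1)$.

\begin{lemma}\label{coh}
The following hold in each positive degree.
\begin{enumerate}
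\item[(a)] The map $\delta$ is injective on $C^1$.
\item[(b)] If $x\in C^n$, $\delta x=0$, and the antisymmetrization of $x$ in
$1,\dots,n$ is zero, then $x\in\delta C^{n-1}$.
\item[(c)] If in addition $n=3$ and $\tau x=x$, then $x=\delta f$ with $\tau f=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are known; see \cite[Proposition 2.2]{Dr} and the proof of
\cite[Proposition 3]{LM}. By PBW, the complex $(C^\bullet,\delta)$ is the sum over
$k$ of the complexes $(J_k\otimes M_k^\bullet)_{\mathfrak S_k}$. Here $J_k$ is the
space of uni-trivalent graphs with $k$ numbered legs, and $M_k^\bullet$ is the
multilinear part of the cobar complex of the polynomial coalgebra in $k$
variables. The cohomology of $M_k^\bullet$ is one-dimensional, lies in degree $k$,
and is detected by antisymmetrization. This gives (b), and also (a), because
$J_1=0$.

For (c), write $x=\delta f_1$. Then $\delta'(1-\tau)f_1=(1-\tau)x=0$, so
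$(1-\tau)f_1=\delta'h$ with $h\in C^1$. We have
$\delta Nh=N\delta'h=N(1-\tau)f_1=0$. By (a), $(1+\tau)h=0$, so
$h=\frac12(1-\tau)h$. Therefore $(1-\tau)f_1=\frac12(1-\tau)\delta h$, and we take
$f=f_1-\frac12\delta h$.
\end{proof}

\section{Two kinds of corrections}

In the notation just introduced,
\[ \V=\{F\in C^2:\ F=1+\cdots,\ \ \tau F=F,\ \ F(\emptyset,1,2)=1\}. \]
Let $v$ be a vertex of $\Gamma$, and label its half-edges $0,1,2$ in their cyclic
order. For $y\in C^2$ and $x\in\A(\Gamma)$, let $y_vx$ be the result of inserting
$y$ at $v$, directed away from $v$ and closer to $v$ than all the legs of $x$. This
respects VI by locality. If $\tau y=y$, it does not depend on the labelling. We set
$T_F=\prod_vF_v$. For an edge $e$, sweeping the copies of $F$ at its start and end
off $e$ gives two elements of $\A(\uparrow_2)$. Read in the direction of $e$, we
call them $F_-$ and $F_+$.

The substitution $\Psi_\beta$, for $\beta\in\B$, is Lescop's
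\cite[Definition 1]{Les}. It respects $4T$ by STU and IHX. It respects VI because
$\beta$ has one leg at each end.

\begin{proposition}\label{good}
The maps $T_F$ and $\Psi_\beta$ commute with $S$, $d$ and $\#$, and
\[ T_F\,u_e^c=u_e^{F_-^{-1}cF_+^{-1}}\,T_F,\qquad
\Psi_\beta\,u_e^c=u_e^{\Psi_\beta(c)}\,\Psi_\beta . \]
Hence $T_F\Psi_\beta\ZM$ is a well behaved expansion, with unzip correction
$F_-^{-1}\Psi_\beta(c_0)F_+^{-1}$. For $F\in\N$ we have $T_F=\mathrm{id}$.
\end{proposition}

\begin{proof}
The substitution keeps the positions of all legs, so it commutes with pullbacks
and with $\#$. This proves the claims about $\Psi_\beta$.

The twist is defined without reference to orientations. Deleting an edge turns the
two copies of $F$ at its ends into $1$. In a connected sum, the terms of the two new
copies of $F$ that have a leg on the bridge vanish, and the other terms add up to
$1$. After an unzip, the doubled legs from $e$ commute with $F_\pm$ by locality.
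Thus $u_e^{c'}T_F=T_Fu_e^{F_-c'F_+}$, which is the stated formula.

Both maps are the identity plus terms that raise the degree, so they take
expansions to expansions. Finally, if $F=k\otimes k\otimes k\in\N$, then each edge
with ends receives the factor $k\,S(k)=1$.
\end{proof}

\section{There are no other corrections}

\subsection{Translating to equations}
Let $Z\ne Z'$ be well behaved, with unzip corrections $c$ and $c'$. The map
$\Theta$ of \eqref{theta} commutes with $S$, $d$ and $\#$, and
$\Theta u_e^c=u_e^{c'}\Theta$. Let $D$ be the lowest non-zero homogeneous component
of $\Theta-\mathrm{id}$. It raises the degree by some $m\ge1$.

On the necklace, the map $c\mapsto u_e^c(1)\in\A(\theta)$ is injective by sweeping.
So $c$ and $c'$ begin with $1$ and agree in degrees below $m$. If $g$ is the degree
$m$ part of $c'-c$, we obtain
\begin{equation}\label{der}
Dd_e=d_eD,\qquad D(x\#y)=Dx\#y+x\#Dy,\qquad Du_e=u_eD+u_e^g .
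\end{equation}
By Lemma \ref{stems}, the last equation holds for all edges with distinct ends.

A \emph{derivation of degree $m$} is a family of maps that raise the degree by $m$,
are natural on unoriented skeletons, and satisfy \eqref{der} for some
$g\in\A_m(\uparrow_2)$. Derivations form a vector space, and Proposition \ref{good}
gives two kinds of examples.
\begin{itemize}
\item If $f$ has degree $m$ and $1+f\in\V$, put $D_fx=\sum_vf_vx$.
\item If $b$ has degree $m+1$ and $t+b\in\B$, let $D_bx$ be the sum, over the chords
of $x$, of the diagrams in which that one chord is replaced by $b$.
\end{itemize}

\begin{proposition}\label{derivations}
Every derivation of degree $m\ge1$ has the form $D_f+D_b$.
\end{proposition}

The proof takes up the next three subsections. Fix $D$, and write
$\varphi_\Gamma=D(1_\Gamma)$.

\subsection{Syzygies}
By a \emph{tree} we mean a trivalent tree with cyclic orders, whose leaves are
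labelled by a set $I$ with $|I|\ge2$. Its mirror image $T^*$ has the cyclic orders
reversed. When a tree is embedded in a skeleton, its leaves lie in the interiors of
edges.

Given $T\subset\Gamma$ and $T^*\subset\Gamma'$, the \emph{tree sum}
$\Gamma\#_T\Gamma'$ is formed by removing both trees and joining corresponding loose
ends. We call the $|I|$ joining strands the \emph{necks}.

A tree sum is a composite of our operations. Take the connected sum along a pair of
corresponding leaf edges, attached on mirror-image sides, and unzip the bridge. Then
keep unzipping edges that join a vertex of $T$ to its mirror image. Since the two
cyclic orders are opposite, each unzip joins corresponding branches.

Apply \eqref{der} to this composite. Each term $u^g$ puts $g$ on two strands, and
later unzips only double these strands. So the sum of these terms is an element
$g_T\in\St(I)$, placed on the necks, which can be chosen to depend only on $T$. Hence
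\begin{equation}\label{treesum}
\varphi_{\Gamma\#_T\Gamma'}=p^*\varphi_\Gamma+p'^*\varphi_{\Gamma'}+q^*g_T .
\end{equation}
Here $p$ collapses the $\Gamma'$ side to a point of $T$, the map $p'$ collapses the
$\Gamma$ side to a point of $T^*$, and $q$ collapses each side to a vertex of
$\theta_I$.

Suppose now that $\Gamma_2$ is obtained from $\Gamma_1$ by replacing a tree $T_1$ by
another tree $T_2$ with the same leaves $I$. Collapsing the trees identifies
$\A(\Gamma_1)$ with $\A(\Gamma_2)$. Let $q:\Gamma_2\to\theta_I$ send $T_2$ to the
initial vertex and the rest of $\Gamma_2$ to the terminal vertex.

\begin{lemma}\label{omega}
There is a unique $\omega(T_1,T_2)\in\St(I)$ such that
\[ \varphi_{\Gamma_2}-\varphi_{\Gamma_1}=q^*\omega(T_1,T_2) \]
for every such pair $\Gamma_1,\Gamma_2$. It has the following properties.
\begin{enumerate}
\item It is equivariant under relabelling the leaves.
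\item $\omega(T_1,T_2)+\omega(T_2,T_3)=\omega(T_1,T_3)$.
\item If $T_1$ and $T_2$ differ by replacing a subtree $T_1'$ by $T_2'$, then
$\omega(T_1,T_2)$ is $\omega(T_1',T_2')$, evaluated on the blocks of leaves that lie
beyond the leaves of the subtree.
\item If $|I|\ge3$, deleting the edge $i$ takes $\omega(T_1,T_2)$ to the value of
$\omega$ on the two trees with the leaf $i$ removed.
\end{enumerate}
\end{lemma}

\begin{proof}
Glue $T_2$ and $T_1^*$ along their leaves to form a skeleton $\Gamma'$, which is
homotopy equivalent to $\theta_I$. Then $\Gamma_2=\Gamma_1\#_{T_1}\Gamma'$. In
\eqref{treesum}, $p$ is the homotopy equivalence that identifies the two spaces of
diagrams, and $p'$ is $q$ up to the equivalence $\Gamma'\simeq\theta_I$. So the last
two terms of \eqref{treesum} are the pullback by $q$ of an element that depends only
on $T_1$ and $T_2$.

If $\Gamma_1=T_1\cup T_0^*$ for some tree $T_0$, then $q$ is a homotopy equivalence.
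This proves uniqueness. Properties (1)--(3) follow by evaluating on these skeletons,
and (4) follows from $Dd=dD$ on them.
\end{proof}

\subsection{The empty diagrams}\label{empty}
We subtract derivations of the form $D_f$ from $D$ until $\varphi$ vanishes.

\smallskip\noindent
{\bf Cyclic orders.} Let $Y$ be the tripod with cyclic order $(0,1,2)$. For the
derivation $D_f$ we have
\begin{equation}\label{flipv}
\omega(Y^*,Y)=f(0,1,2)-f(0,2,1).
\end{equation}
For our $D$, put $f=\frac12\omega(Y^*,Y)$. By (1) and (2), $f$ is invariant under
rotation and changes sign under reflection. By (4), it vanishes when an edge is
deleted, since there is only one tree with two leaves. So $1+f\in\V$. After
subtracting $D_f$ we have $\omega(Y^*,Y)=0$, so $\varphi$ and $\omega$ no longer
depend on cyclic orders.

\smallskip\noindent
{\bf Trees with four leaves.} Let $ij|kl$ be the tree in which the leaves $i,j$ meet
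at one vertex and $k,l$ at the other. Put
\[ \psi(0,1,2,3)=\omega(03|12,\ 01|23)\in C^3 . \]
Properties (1) and (2) give
\begin{gather*}
\psi(3,0,1,2)=\psi(0,3,2,1)=-\psi(0,1,2,3),\\
\psi(0,1,2,3)+\psi(0,2,3,1)+\psi(0,3,1,2)=0 .
\end{gather*}
Thus $\tau\psi=\psi$, and the antisymmetrization of $\psi$ in $1,2,3$ is zero.

The five planar trees with leaves $0,\dots,4$ form a pentagon. Going around it and
using (2) and (3), we get
\[ \psi(0,12,3,4)+\psi(0,1,2,34)=\psi(40,1,2,3)+\psi(0,1,23,4)+\psi(01,2,3,4), \]
which says that $\delta\psi=0$. By Lemma \ref{coh}(c), $\psi=\delta f$ with
$\tau f=f$.

The reflection $\bar f(0,1,2)=f(0,2,1)$ satisfies
$\delta\bar f=-\psi(0,3,2,1)=\psi$. After averaging $f$ with $\bar f$, we may assume
that $f$ is invariant under all permutations. By (4),
\[ 0=\psi(0,1,\emptyset,3)=f(01,\emptyset,3)-f(30,1,\emptyset). \]
Deleting the edge $1$ gives $f(0,\emptyset,3)=f(30,\emptyset,\emptyset)$. The right
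side is zero, being the pullback of an element of positive degree along a
null-homotopic map. So $1+f\in\V$.

For a symmetric $f$, summing over the two vertices of each tree shows that the
derivation $D_f$ has
\begin{equation}\label{flipe}
\begin{split}
\omega(03|12,\ 01|23)&=f(0,1,23)+f(01,2,3)-f(30,1,2)-f(0,12,3)\\
&=\delta f .
\end{split}
\end{equation}
Subtract $D_f$. Then $\omega$ vanishes on trees with at most four leaves. Any two
trees with the same leaves are related by changes of such subtrees, so $\omega=0$ by
(2) and (3).

\smallskip\noindent
{\bf All skeletons.} Let $o=\varphi_O$. By naturality, $o$ is invariant under
reversal. The value $\varphi_{O\#O}$ is the sum of $o$ on the first loop and $o$ on
the second. Replace a neighbourhood of the bridge by another tree, so as to obtain
$\theta$. As $\omega=0$, the value $\varphi_\theta$ is the sum of $o$ on one edge and
$o$ on another. Deleting the third edge gives $o=2o$. Hence $o=0$, and $\varphi$
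vanishes on all iterated connected sums of circles.

Let $\Gamma$ be a connected skeleton with vertices. Cut it at the edges outside a
spanning tree. Replace the resulting tree by one in which the two halves of each cut
edge meet at a vertex. This gives an iterated connected sum of circles, so
$\varphi_\Gamma=0$. A disjoint union is a connected sum followed by a deletion, so
$\varphi_\Gamma=0$ for all $\Gamma$. Finally, \eqref{der} on the necklace gives
$u_e^g(1)=0$, so $g=0$.

\subsection{The chords}
We may now assume that $D(1_\Gamma)=0$ for all $\Gamma$ and that $D$ commutes with
unzips. So $D$ obeys the Leibniz rule for tree sums.

Identify $\A(\theta)=\A(Y\cup Y^*)$ with $C^2=\A(\uparrow_2)$, and put $b=D(t)$. The
tree sum of $\Gamma$ and $\theta$ along a neighbourhood of a vertex $v$ is again
$\Gamma$, and on diagrams it takes $(x,y)$ to $y_vx$. Therefore
\begin{equation}\label{leib}
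D(t_vx)=t_vDx+b_vx .
\end{equation}

Let $x$ be a diagram on $\Gamma$ with $n$ chords. For each chord, choose an order of
its two legs and a direction of the skeleton at each leg. Zip short segments next to
the two legs into a single new edge, so that the chord becomes $t_{v_j}$ at one of
the two new vertices. The cyclic orders at these vertices can be chosen to match our
choices, and so that unzipping the new edge restores $\Gamma$. Thus $x$ is obtained
from $t_{v_1}\cdots t_{v_n}1$ by $n$ unzips. By \eqref{leib},
\begin{equation}\label{chords}
Dx=\sum_{j=1}^n(x\text{ with the $j$th chord replaced by }b),
\end{equation}
whichever choices were made.

Apply this to diagrams with one chord on $T\cup T^*$, where $T=03|12$. The space of
diagrams on this skeleton is $\A(\uparrow_3)$. Exchanging the two legs of the chord
shows that $b$ is symmetric. The VI relation at the vertex where the strands $1$ and
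$2$ meet shows that
\[ (\Delta\otimes\mathrm{id})\,b=b_{13}+b_{23}. \]
By PBW, this forces $b$ to consist of diagrams with exactly one leg on the first
strand. By symmetry the same holds for the second. So $t+b\in\B$, and \eqref{chords}
says that $D=D_b$. This proves Proposition \ref{derivations}. \qed

\subsection{The resulting invariants}

\begin{proof}[Proof of Theorem \ref{main}]
The map is well defined by Proposition \ref{good}.

\emph{Surjectivity.} Let $Z'$ be well behaved. Suppose that we have $F$ and $\beta$
such that $Z'=\Theta\,T_F\Psi_\beta\ZM$, where $\Theta-\mathrm{id}$ raises the degree
by at least $m$. For $m=1$ we can take $F=1$ and $\beta=t$. By Proposition
\ref{derivations}, the component of $\Theta$ that raises the degree by $m$ is
$D_f+D_b$. We have $F+f\in\V$ and $\beta+b\in\B$, and
\[ T_{F+f}\Psi_{\beta+b}=T_F\Psi_\beta+D_f+D_b
+(\text{terms raising the degree by more than }m). \]
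So the pair $(F+f,\beta+b)$ works for $m+1$. These pairs converge degree by degree.

\emph{Injectivity.} Suppose that $T_F\Psi_\beta=T_{F'}\Psi_{\beta'}$. Twists act
trivially on $\A(O)$. Evaluating on the one-chord diagram shows that $\beta$ and
$\beta'$ agree when both legs are placed on one circle. Both are symmetric, so
$\beta=\beta'$ by PBW.

Let $f$ be the lowest degree part of $F'-F$. Then $D_f(1_\Gamma)=0$ for all $\Gamma$.
By \eqref{flipv} and \eqref{flipe}, $f$ is symmetric and $\delta f=0$. By Lemma
\ref{coh}(b), $f=\delta h$ with $h\in C^1=\A(\uparrow)$. Writing $h_i$ for $h$ placed
on the edge $i$, this reads
\[ f=h_1+h_2-S(h)_0 . \]
Deleting the edge $0$ gives $h+S(h)=0$. So $f=h_0+h_1+h_2$ is the first
non-constant term of $e^h\otimes e^h\otimes e^h\in\N$. Multiplying $F$ by this element
does not change $T_F$, and raises the lowest degree of $F'-F$. Repeating this, we
find in the limit that $F'\in F\N$.
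\end{proof}

\begin{corollary}
On framed links, every well behaved expansion $Z$ is the Kontsevich integral followed
by a substitution $\Psi_\beta$. It equals the Kontsevich integral if and only if its
value on the $+1$-framed unknot is $e^{\kappa/2}Z(O)$, where $\kappa\in\A(O)$ is the
diagram with one chord.
\end{corollary}

\begin{proof}
Links have no vertices, so $T_F$ acts trivially on them. The value on the $+1$-framed
unknot is $e^{\Psi_\beta(\kappa)/2}Z(O)$, and we have just seen that
$\Psi_\beta(\kappa)$ determines $\beta$.
\end{proof}

\begin{remark}
Dancso's family lies in the fibre $\beta=t$. This fibre is itself
infinite-dimensional. Let $\kappa_i\in C^2$ be an isolated chord on the edge $i$, and
put
\[ f=\kappa_0^2+\kappa_1^2+\kappa_2^2
-2(\kappa_0\kappa_1+\kappa_1\kappa_2+\kappa_2\kappa_0). \]
Every series $1+\sum_{j\ge1}a_jf^j$ lies in $\V$. The weight system of a
two-dimensional abelian metrized Lie algebra sends $\N$ to $1$, and sends $f$ to $-4$
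times a Gram determinant. So these series give pairwise different expansions.

The group $\N$ is trivial if and only if $S$ is the identity on $\A(\uparrow)$, that
is, if and only if finite type invariants cannot detect the orientation of knots. Our
results do not depend on which is the case.
\end{remark}

\section{When unzip needs no correction}

A subset of $\{S,d,u,\#\}$ that does not contain both $S$ and $u$ lies in $\{S,d,\#\}$
or in $\{d,u,\#\}$. Theorem \ref{known} handles the first set, and Proposition
\ref{flat} the second. Propositions \ref{stab} and \ref{obs} together rule out
$\{S,u\}$. These statements prove Theorem \ref{sets}.

\subsection{Giving up the orientation switch}

\begin{proposition}\label{flat}
There is an expansion that commutes with $d$, $u$ and $\#$.
\end{proposition}

\begin{proof}
At a vertex that is neither a source nor a sink, exactly one half-edge is oriented
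differently from the other two. Call it \emph{special}. Modify $\ZM$ by placing
$\nu^{1/4}$ on each special half-edge and $\nu^{-1/4}$ on the two other half-edges at
its vertex. Nothing is placed at sources and sinks.

An edge that may be unzipped is special at both ends. So the factors at its ends give
$\nu^{1/2}$ on it and $\nu^{-1/2}$ on each new strand, which is $c_0$.

An edge that may be deleted is special at neither end. At each end, the factors
$\nu^{1/4}$ and $\nu^{-1/4}$ on the remaining strand cancel. The same cancellation
occurs at the ends of the bridge of a connected sum, and the factors on the bridge
itself act as $1$. All other vertices keep their types under these operations.
\end{proof}

\subsection{Deleting edges by unzipping}

\begin{proposition}\label{stab}
If some expansion commutes with $S$ and $u$, then some expansion commutes with $S$,
with $d$, and with the unzips of all edges with distinct ends.
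\end{proposition}

\begin{proof}
Let $Z$ commute with $S$ and $u$, and write $\sqcup$ for the split union. For a KTG
$\gamma$ with skeleton $\Gamma$, put
\[ Z'(\gamma)=Z(\gamma\sqcup O\sqcup O)|_\Gamma . \]
This is an expansion that commutes with $S$ and $u$.

\emph{Circles and bigons.} The restriction of $Z(\gamma\sqcup\gamma_0)$ to $\Gamma$
does not change when an edge of $\gamma_0$ is unzipped. The necklace unzips to
$\theta$, and then to two trivial circles. If we begin with a side of a bigon instead,
it unzips to $O\sqcup\theta$, and then to three trivial circles. Hence
\begin{equation}\label{circle}
Z'(\gamma\sqcup O)|_\Gamma=Z'(\gamma).
\end{equation}
Unzipping one side of a small bigon on $\gamma$ gives $\gamma\sqcup O$, with $\gamma$
running along that side. So Lemma \ref{stems} applies to $Z'$, and stems may be
unzipped. In particular, \eqref{circle} also holds with a trivial dumbbell in place of
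$O$.

\emph{Tadpoles.} A \emph{tadpole} is a short stem that ends in a small planar loop.
Let $\gamma_n$, with skeleton $\Gamma_n$, be $\gamma$ with $n$ tadpoles attached in a
row on one side of an edge. We claim that
\begin{equation}\label{tadpole}
Z'(\gamma_1)|_\Gamma=Z'(\gamma).
\end{equation}

There are two ways to remove tadpoles. First, if two edges are attached next to each
other on the same side of a strand, then unzipping the segment between them detaches
both and joins them to each other. For two tadpoles this splits off a trivial
dumbbell, so
\begin{equation}\label{pairs}
Z'(\gamma_n)|_{\Gamma_{n-2}}=Z'(\gamma_{n-2}).
\end{equation}
Second, unzipping the stem of a tadpole gives a graph isotopic to $\gamma_{n-1}$, in
which the strand makes a detour around the loop.

For $E\subseteq\{1,\dots,n\}$, let $f_E:\Gamma\to\Gamma_n$ be the map that makes
detours around the loops in $E$. Unzip the stems in $E$, and then use \eqref{pairs}.
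This gives
\[ f_E^*Z'(\gamma_n)=Z'(\gamma)\qquad\text{whenever $n-|E|$ is even.} \]

Fix a degree $k$ and take $n=4k+1$. Write the degree $k$ part $X$ of $Z'(\gamma_n)$ as
a combination of chord diagrams with no legs on the stems. Consider one such diagram,
and let $L$ be the set of loops that carry its legs, so $|L|\le2k$. Its pullback by
$f_E$ is zero unless $L\subseteq E$, and otherwise does not depend on $E$. The
proportion of $j$-element sets $E$ that contain $L$ is
$\binom j{|L|}/\binom n{|L|}$.

So the average of $f_E^*X$ over $|E|=j$ is a polynomial in $j$ of degree at most $2k$.
It equals the degree $k$ part of $Z'(\gamma)$ at the $2k+1$ points
$j=1,3,\dots,4k+1$, and therefore also at $j=0$. Its value at $j=0$ is $X|_\Gamma$. By
\eqref{pairs}, this is the degree $k$ part of $Z'(\gamma_1)|_\Gamma$. This proves
\eqref{tadpole}.

\emph{Deletion.} Let $e$ be an edge of $\gamma$ with distinct ends. At each end, $e$
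is attached to one side of a strand. Add a tadpole next to it on the same side, and
call the result $\gamma^+$. By \eqref{tadpole}, $Z'(\gamma^+)|_\Gamma=Z'(\gamma)$.

Now unzip the two segments between $e$ and the tadpoles. We get $d_e\gamma$ together
with a dumbbell whose bridge runs along $e$. Its loops are small, so it can be pulled
back along its bridge to a split trivial dumbbell. Hence
$Z'(\gamma^+)|_{d_e\Gamma}=Z'(d_e\gamma)$. Comparing the two formulas gives
$d_eZ'(\gamma)=Z'(d_e\gamma)$.
\end{proof}

\subsection{The obstruction}
The space $\A_2(O)$ has a basis of two chord diagrams. For $x\in\A(O)$, let $W(x)$ be
the coefficient of the one in which the two chords cross. So $W(\nu)=-1/24$.

\begin{proposition}\label{obs}
Let $Z$ be an expansion that commutes with $S$ and $d$, and let $u$ be the unzip of
the bridge of the trivial dumbbell. Then
\[ W\bigl(uZ(O\#O)\bigr)=-\tfrac1{12},\qquad W\bigl(Z(O)\bigr)=-\tfrac1{24}. \]
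In particular, $Z$ does not commute with this unzip.
\end{proposition}

\begin{proof}
Write $Z=\Theta\ZM$, and let $\varphi_\Gamma$ be the degree two part of
$\Theta(1_\Gamma)$. This family is natural on unoriented skeletons, and
$d_e\varphi_\Gamma=\varphi_{d_e\Gamma}$. As $\nu$ has no term of degree one, the
degree two parts of $Z(O)$ and $uZ(O\#O)$ are $\varphi_O+\nu_2$ and
$u\varphi_{O\#O}+2\nu_2$. We must prove that
\[ W(\varphi_O)=0\qquad\text{and}\qquad W(u\varphi_{O\#O})=0 . \]

We will use the fact that a $2$-connected trivalent graph can be reduced to any one of
its cycles by deletions. To see this, take an open ear decomposition that starts from
the cycle, and remove the ears in reverse order.

\smallskip\noindent
{\bf Step 1.} \emph{For every skeleton $\Gamma_0$, possibly empty,
$\varphi_{O\sqcup\Gamma_0}$ is a combination of diagrams with no legs on $O$. In
particular $\varphi_O=0$.}

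Let $G$ be obtained from the complete graph $K_9$ by replacing each vertex with a
trivalent tree. It is $2$-connected. Write $X=\varphi_{G\sqcup\Gamma_0}$ with no legs
on the trees. A sequence of $r\ge3$ distinct vertices of $K_9$ determines an oriented
cycle of $G$. The restriction of $X$ to the union of this cycle and $\Gamma_0$ is
$\varphi_{O\sqcup\Gamma_0}$. We average over all such sequences, for a fixed $r$ with
$5\le r\le9$.

Consider a diagram in $X$ whose legs occupy $j$ edges of $K_9$, with $1\le j\le4$. Its
restriction is zero unless the cycle contains these edges. Since $r>j$, they must then
form disjoint paths, say $p$ of them. The restriction depends only on the directions
of these paths and on their cyclic order along the cycle. The proportion of sequences
that give prescribed directions and a prescribed cyclic order is
\[ r\binom{r-j-1}{p-1}\frac{(9-j-p)!}{9!}. \]
Indeed, there are $r$ positions for the start of the first path, then
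$\binom{r-j-1}{p-1}$ choices for the lengths of the $p$ gaps, and then
$(9-j-p)!/(9-r)!$ ways to fill the gaps, out of $9!/(9-r)!$ sequences in all.

This proportion is a polynomial in $r$ of degree $p\le4$, and it vanishes at $r=0$. So
the average is a polynomial in $r$ of degree at most four, whose value at $0$ is the
part of $X$ with no legs on $G$. It equals $\varphi_{O\sqcup\Gamma_0}$ for five values
of $r$, and hence also at $r=0$.

\smallskip\noindent
{\bf Step 2.} \emph{Fourth differences.}

Let $X\in\A_2(\Gamma)$ and $a,b,c,d\in H_1(\Gamma;\C)$. Write $a(z)$ for the flow of
the class $a$ through a point $z$ of an edge. For a chord diagram $X$, put
\[ \langle X;a,b,c,d\rangle=\sum a(z_1)\,b(z_2)\,c(z_3)\,d(z_4). \]
The sum is over the eight labellings of the legs for which the chords are $z_1z_3$ and
$z_2z_4$. Extend this linearly in $X$. The pairing respects $4T$ and VI, is compatible
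with restriction, and is unchanged when $(a,b,c,d)$ is replaced by $(b,a,d,c)$.

For a based loop $\alpha:O\to\Gamma$, put $W_X(\alpha)=W(\alpha^*X)$. Extend $W_X$
linearly to $\C[\pi_1\Gamma]$, and let $\m$ be the augmentation ideal. In $W_X$ of a
product $\prod_i(\alpha_i-1)$, the only lifts that survive are those with a leg on
every $\alpha_i$. There are four legs, so
\begin{equation}\label{fourth}
W_X(\m^5)=0,\qquad
W_X\Bigl(\prod_{i=1}^4(\alpha_i-1)\Bigr)
=\langle X;\alpha_1,\alpha_2,\alpha_3,\alpha_4\rangle .
\end{equation}

\smallskip\noindent
{\bf Step 3.} \emph{Take two copies of $\theta'$. For classes $a,b$ in the first copy
and $c,d$ in the second, the number
$B(a,b,c,d)=\langle\varphi_{\theta'\sqcup\theta'};a,b,c,d\rangle$ is zero.}

Call the vertices of $\theta'$ $P$ and $Q$, and its edges $e_0,e_1,e_2$, directed from
$P$ to $Q$. If $a$ is one of the three cycles of $\theta'$, then $B(a,a,c,d)=0$, by
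Step 1 with $\Gamma_0=\theta'$. A quadratic form on $H_1(\theta')$ that vanishes on
the three cycles is zero. So $B$ is alternating in $a,b$. By its symmetry it is also
alternating in $c,d$. It is therefore enough to find one pair of bases on which $B$
vanishes.

In each copy, choose an entry point on $e_1$ and an exit point on $e_2$. Join the exit
of each copy to the entry of the other by a new edge. The resulting skeleton $\Gamma$
is $2$-connected, and restricts to $\theta'\sqcup\theta'$ by two deletions.

In the first copy, let $\rho$ and $\sigma$ be the paths along $e_1$ from the entry to
$P$ and to $Q$. Let $\rho'$ and $\sigma'$ be the paths along $e_2$ from $P$ and from
$Q$ to the exit. Put
\[ s=\rho\rho',\qquad a=\sigma e_0^{-1}\rho^{-1},\qquad b=\rho e_0\sigma's^{-1}. \]
The loops $a$ and $b$ give a basis of $H_1(\theta')$. The four paths
\[ s=\rho\rho',\qquad as=\sigma e_0^{-1}\rho',\qquad bs=\rho e_0\sigma',\qquad
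abs=\sigma\sigma' \]
are all embedded, and their alternating sum is $(a-1)(b-1)s$. Define $c$ and $d$ in the
same way in the second copy.

Combining the paths in the two copies gives sixteen embedded cycles of $\Gamma$. On
each of them $\varphi_\Gamma$ restricts to $\varphi_O=0$. Their alternating sum is
congruent modulo $\m^5$ to $(a-1)(b-1)(c-1)(d-1)$, where $c$ and $d$ are joined to the
base point by any path. By \eqref{fourth}, $B(a,b,c,d)=0$.

\smallskip\noindent
{\bf Step 4.} \emph{Dumbbells.}

Now let $\Gamma$ be the two copies of $\theta'$ with the midpoints of their edges
$e_0$ joined by a bridge. Put the base point on the bridge, and let
$X=\varphi_\Gamma$. As $\theta'$ is non-planar, we may assume that the cyclic order is
$(e_0,e_1,e_2)$ at both $P$ and $Q$.

In the first copy, let $\alpha_P$ be the loop that runs along $e_0$ to $P$, leaves $P$
along $e_1$, returns to $P$ along $e_2$, and goes back to the base point. Define
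$\alpha_Q$ in the same way with $Q$ in place of $P$. Their homology classes are
$e_1-e_2$ and $e_2-e_1$. Hence
\[ \xi=\alpha_P+\alpha_Q-2\in\m^2 . \]
Define $\alpha'_P$, $\alpha'_Q$ and $\xi'$ likewise in the second copy. Modulo $\m^3$,
the element $\xi$ is a combination of products $(a-1)(b-1)$ of loops in the first
copy, and similarly for $\xi'$. So \eqref{fourth} and Step 3 give $W_X(\xi\xi')=0$.

On the other hand, we can expand the product $\xi\xi'$. Deleting one half of $e_0$ in
each copy leaves a dumbbell, and this can be done in four ways. The dumbbell has only
one choice of cyclic orders up to isomorphism. The loops obtained by unzipping the
four bridges are the four products $\alpha\alpha'$ that occur in $\xi\xi'$, because
each $\alpha$ leaves its vertex by the half-edge that follows the stem. Each product
therefore contributes $W(u\varphi_{O\#O})$.

Each single loop $\alpha$ or $\alpha'$ is freely homotopic to the circle
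$e_1\cup e_2$ in one copy. Two deletions reduce $\Gamma$ to the union of this circle
and the other copy of $\theta'$, so by Step 1 these loops contribute zero. The
constant loop also contributes zero. Thus
\[ 0=W_X(\xi\xi')=4\,W(u\varphi_{O\#O}), \]
which completes the proof.
\end{proof}

\end{document}
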